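\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\floatstyle{ruled}
\newfloat{program}{thp}{lop}
\floatname{program}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\fK}{\mathcal{K}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
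\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}

\title{\bf The Spectral Approximation Threshold of Non-Uniform Sparsest Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi^*$ be the optimum of a non-uniform sparsest cut instance, and let $\lambda_1\le\lambda_2\le\cdots$ be the generalized eigenvalues of its cost and demand Laplacians. Whenever $\lambda_{r+1}>\Phi^*$, we find a cut within a factor
\[
\frac{\lambda_{r+1}-\lambda_1}{\lambda_{r+1}-\Phi^*}\ \le\ \Big(1-\frac{\Phi^*}{\lambda_{r+1}}\Big)^{-1}
\]
of optimal, in deterministic time $25^r\poly(n)$. Guruswami and Sinop obtained the factor $(1-(1+\eps)\Phi^*/\lambda_{r+1})^{-1}$ in time $2^{O(r/\eps)}\poly(n)$. Under the Unique Games Conjecture our factor is the best possible, for all prescribed lower bounds on $\lambda_1/\Phi^*$ and $\lambda_{r+1}/\Phi^*$, and already for $r=1$. Under the Exponential Time Hypothesis the guarantee cannot be achieved in time $2^{o(r)}\poly(n)$.

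For large $r$ we give a randomized polynomial time $O(r^{1/4}/\delta)$-approximation when $\lambda_{r+1}\ge\Phi^*/(1-\delta)$. The earlier bounds were $O(r/\delta)$ for general demands and $O_\delta(\sqrt r)$ for uniform demands.

The main algorithm uses only eigenvectors and minimum cuts. It enumerates a net of the low eigenspace that becomes finer near the vectors with entries in $\{-1,0,1\}$. Such a net causes no loss of accuracy, and the Brascamp--Lieb inequality shows that it is small.
\end{abstract}

\section{Introduction}

Sparsest cut asks for a bipartition of a network that severs little capacity compared with the demand it separates. It is a basic step in divide-and-conquer algorithms, and a standard test of spectral and metric methods in approximation.

An instance consists of a set $V$ of $n$ vertices, costs $C:\binom V2\to\R_+$ and demands $D:\binom V2\to\R_+$. Write $C(T)$ and $D(T)$ for the total cost and demand of the pairs separated by $T\subset V$. The goal is to find a set of small \emph{sparsity}:
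\[
\Phi_T=\frac{C(T)}{D(T)},\qquad \Phi^*=\min_{T:\,D(T)>0}\Phi_T .
\]
The problem is called \emph{uniform} when all pairs have the same demand.

Let $\lambda_1\le\lambda_2\le\cdots$ be the generalized eigenvalues of the two Laplacians (Section~\ref{sec:prelim}). We always have $\lambda_1\le\Phi^*$. Guruswami and Sinop~\cite{GS} showed that the problem becomes tractable if few eigenvalues lie below $\Phi^*$. For $\eps\in(0,1]$ and $\lambda_{r+1}>(1+\eps)\Phi^*$, they find a set with
\begin{equation}\label{eq:gs}
\Phi_T\le\Phi^*\Big(1-(1+\eps)\frac{\Phi^*}{\lambda_{r+1}}\Big)^{-1}\qquad\text{in time }2^{O(r/\eps)}\poly(n).
\end{equation}
Our main result removes $\eps$ from the hypothesis, the ratio and the running time, and sharpens the ratio further.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $C$, $D$ and a positive integer $r$, runs in time $25^r\poly(n)$ and outputs a set $T$ with the following property. If $\lambda_{r+1}>\Phi^*$, then
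\[
\Phi_T\le\Phi^*\cdot\frac{\lambda_{r+1}-\lambda_1}{\lambda_{r+1}-\Phi^*}.
\]
\end{theorem}

For example, suppose $\lambda_{r+1}\ge\Phi^*/(1-\delta)$. Then \eqref{eq:gs} gives the factor $(1+\eps)/\delta$ in time $2^{O(r/(\eps\delta))}\poly(n)$. Theorem~\ref{thm:main} gives $1/\delta$, in a time that does not depend on $\delta$.

The ratio cannot be improved again. Let $\cG_r(\alpha,\beta)$ be the class of instances with $\lambda_1\ge\alpha\Phi^*$ and $\lambda_{r+1}\ge\beta\Phi^*$. For $0\le\alpha<1<\beta$, Theorem~\ref{thm:main} achieves the factor $(\beta-\alpha)/(\beta-1)$ on this class.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture and $\mathrm P\ne\mathrm{NP}$, and fix $r\ge1$ and $0\le\alpha<1$. If $\beta>1$, no polynomial time algorithm finds cuts on $\cG_r(\alpha,\beta)$ within a constant factor smaller than $(\beta-\alpha)/(\beta-1)$. If $\beta\le1$, none does so within any constant factor.
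\end{theorem}

Thus for fixed $r$ the approximation threshold of each class is known exactly, and when it is finite it is attained. A proof of the Unique Games Conjecture was announced in September 2026~\cite{UGT}. Given that result, Theorem~\ref{thm:hard} needs only $\mathrm P\neq\mathrm{NP}$. The exponential dependence on $r$ in Theorem~\ref{thm:main} is also necessary (Proposition~\ref{prop:eth}), but it can be traded for a weaker ratio.

\begin{theorem}\label{thm:poly}
If $\lambda_{r+1}\ge\Phi^*/(1-\delta)$ with $\delta\in(0,1)$, then a cut of sparsity $O(r^{1/4}/\delta)\,\Phi^*$ can be found in randomized time $\poly(n)$, however large $r$ is.
\end{theorem}

\subsection{Previous algorithms and hardness results for sparsest cut}

For general instances, linear programming gives an $O(\log n)$-approximation \cite{LR,LLR,AR}. The Goemans--Linial semidefinite program gives $O(\sqrt{\log n})$. This was shown for uniform demands in~\cite{ARV}, and for all demands by Chang, Naor and Ren~\cite{CNR}, improving on~\cite{ALN}. Constant factors are ruled out by the Unique Games Conjecture \cite{CKKRS,KV}, and NP-hardness for uniform demands has recently been announced~\cite{USC}. Trevisan~\cite{Tre} ruled out Cheeger-type approximation for general demands under the same conjecture. None of these hardness results addresses the promise $\lambda_{r+1}>\Phi^*$.

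The bound \eqref{eq:gs} is proved by rounding the Lasserre hierarchy. To our knowledge it has remained the best guarantee of its kind. Later work asked what the Goemans--Linial program achieves when $\lambda_{r+1}\ge\Phi^*/(1-\delta)$. Deshpande and Venkat~\cite{DV} obtained the factor $O(r/\delta^2)$, and Deshpande, Harsha and Venkat~\cite{DHV} obtained $O(r/\delta)$. Rabani and Venkat~\cite{RV} obtained $O_\delta(\sqrt r)$ for uniform demands. These three results also bound the integrality gap, and they need the spectral hypothesis only with the value of the relaxation in place of $\Phi^*$. Theorem~\ref{thm:poly} does not have these two features. For uniform demands, Oveis Gharan and Trevisan~\cite{OT} obtain $O(\sqrt{\log r})$ under the stronger hypothesis $\lambda_r\gg\Phi^*\log^{2.5}r$.

For uniform demands there is a second route, noted in~\cite[Section 4]{GS}. One enumerates the low eigenspace \cite{Kolla,ABS} and applies the cut improvement algorithm of Andersen and Lang~\cite{AL}. D'Orsi, Jones, Ruotolo, Vadhan and Zhang~\cite{DJRVZ} refined this route. Suppose the centered indicator of a $c$-approximate cut has a $1-\eps^3$ fraction of its squared norm in the span of the first $r$ nontrivial eigenvectors. They obtain the factor $c(1+O(\eps))$ in time $(1/\eps)^{O(r)}\poly(n)$. Under the same hypothesis, Theorem~\ref{thm:subspace} below gives $c/(1-\eps^3)$ in time $25^r\poly(n)$.

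\subsection{Overview of Our Contributions}

\paragraph{Main Contributions.}
If we guess a fractional orientation of the demand edges, we get a linear lower bound on $D(T)$. Sparsity with a linear denominator can be minimized exactly by minimum cuts, as in~\cite{AL}. We construct $25^r\poly(n)$ orientations with the following property: for every cut, one of them recovers all the demand of that cut that lies in the low eigenspace.

For the hardness result we use a long code with two terminals, in which the terminals are separated most cheaply by the monotone functions. Dictators separate additional demand, and monotone functions without influential coordinates separate almost none. The use of Friedgut's argument~\cite{Fri} and the repeated calls to the algorithm follow Chawla et al.~\cite{CKKRS}. Averaging over the bias by the Margulis--Russo formula goes back to~\cite{DS}, and long codes with terminals appear in~\cite{MNRS}. The new point is that the dictators are at once minimum terminal cuts and extremal for the spectral bound.

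\paragraph{Comparison with Subspace Enumeration.}
It is remarked in~\cite{GS} that enumeration does not extend immediately to general demands, because generalized eigenvectors are not orthogonal. We work with their gradients, which are orthogonal in the inner product defined by the demands. A uniform net of their span would still lose some $\eps$ and have size $(1/\eps)^{O(r)}$. We avoid both costs by adapting the mesh, as in a Whitney decomposition. The size bound is a robust form of Odlyzko's observation~\cite{Odl} that an $r$-dimensional subspace contains at most $2^r$ sign vectors. Discrete Brascamp--Lieb inequalities have been used for a related counting problem in coding theory~\cite{BCDZ}.

\paragraph{What Remains Open.}
We do not know whether our ratio is optimal for uniform demands, or whether the exponent $1/4$ in Theorem~\ref{thm:poly} is optimal. We have not tried to optimize the base $25$.

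\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Weights are rational, and $\poly(n)$ also hides polynomial dependence on their bit length. After scaling, the demands are integers. Let $E$ be the set of pairs with positive demand, each given an arbitrary direction. Put $m=|E|$ and $W=\sum_{e\in E}D_e$. The Laplacian $L_C$ is defined by $x^TL_Cx=\sum_{u<v}C_{u,v}(x_u-x_v)^2$, and $L_D$ likewise. If a demand edge joins two components of the cost graph, then one of these components is an optimal cut. So we assume $\ker L_C\subseteq\ker L_D$.

\paragraph{The Demand Space.}
Let $\cH$ be $\R^E$ with the inner product $\ip{a}{b}=\sum_eD_ea_eb_e$ and norm $\|\cdot\|$. We write $|\cdot|$ for the Euclidean norm on $\R^r$. For $x\in\R^V$ define $\nabla x\in\cH$ by $(\nabla x)_{(u,v)}=x_u-x_v$. For $T\subseteq V$ put $y_T=\nabla\one_T$. Then
\[
y_T\in\Lambda:=\{-1,0,1\}^E,\qquad \|y_T\|^2=D(T)\le W .
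\]
Let $h(z)$ be the distance from $z\in\cH$ to $\Lambda$. This function is $1$-Lipschitz, and $h(z)^2=\sum_eD_e\dist(z_e,\{-1,0,1\})^2$.

\paragraph{Generalized Eigenvalues.}
For $i\le d:=\rank L_D$ we use the definition of~\cite{GS}:
\[
\lambda_i=\max_{\dim Z\le i-1}\ \min_{x\perp Z,\ L_Dx\ne0}\frac{x^TL_Cx}{x^TL_Dx}.
\]
For $i>d$ we put $\lambda_i=\infty$, and read the ratio in Theorem~\ref{thm:main} as $1$ if $\lambda_{r+1}=\infty$. We may therefore assume $r\le d$.

By simultaneous diagonalization and the Courant--Fischer theorem, $(\ker L_C)^\perp$ has a basis $(v_i)$ with $v_i^TL_Cv_j=\delta_{ij}$ and $v_i^TL_Dv_j=\delta_{ij}/\lambda_i$. The vectors $g_i=\sqrt{\lambda_i}\,\nabla v_i$, for $i\le d$, form an orthonormal basis of $\nabla\R^V$. Expanding $x$ in the $v_i$ modulo $\ker L_C$ gives
\begin{equation}\label{eq:expand}
x^TL_Cx\ge\sum_{i\le d}\lambda_i\ip{\nabla x}{g_i}^2 .
\end{equation}

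\paragraph{The Brascamp--Lieb Inequality.}
We use Ball's geometric form \cite{BL,Ball}. Let $u_j\in\R^r$ be unit vectors and $c_j>0$, with $\sum_jc_ju_ju_j^T=I$. Then all integrable $f_j:\R\to\R_+$ satisfy
\begin{equation}\label{eq:bl}
\int_{\R^r}\prod_jf_j(u_j^T\xi)^{c_j}\,d\xi\le\prod_j\Big(\int_\R f_j\Big)^{c_j}.
\end{equation}

\section{Our Algorithm and Its Analysis}

Algorithm~\ref{alg:main} works with any $r$-dimensional subspace $U\subseteq\cH$. The subspace is given by a linear isometry $G:\R^r\to U$, and $P$ denotes the orthogonal projection onto $U$. The spectrum enters only in Section~\ref{sec:choose}, where we choose $U$. For a cube $Q\subset\R^r$, let $c_Q$ be its center and $\rho_Q$ half its diameter. Define the \emph{clipping map} $\psi:\cH\to[-1,1]^E$ by
\[
\psi(z)_e=\max\{-1,\min\{1,2z_e\}\}.
\]
We describe the algorithm in exact arithmetic, and treat precision in Remark~\ref{rem:prec}.

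\begin{program}[h]
\caption{$T=\textsc{Subspace-Cut}(C,D,G)$. Its output is bounded in Theorem~\ref{thm:subspace}.\label{alg:main}}
\textbf{Input:} Costs $C$, demands $D$, and a linear isometry $G:\R^r\to U\subseteq\cH$.

\textbf{Output:} A set $T\subset V$.

\textbf{Procedure:}
\begin{enumerate}
\item Start with the cube $[-A,A]^r$, where $A$ is the least power of two with $A\ge\sqrt W$.
\item While some cube $Q$ has $\rho_Q>\max\{h(Gc_Q),1/2\}$, split it into $2^r$ equal subcubes. Call the final cubes \emph{leaves}.
\item For each leaf $Q$, let $\sigma=\psi(Gc_Q)$. The \emph{variants} of $\sigma$ are $\sgn(\sigma)$ and the $2m$ vectors obtained by overwriting one coordinate of $\sigma$ by $1$ or $-1$.
\item Apply Lemma~\ref{lem:cut} to every variant from every leaf. Return the sparsest set found.
\end{enumerate}
\end{program}

\subsection{Intuition Behind Our Rounding}

Think of $\sigma\in[-1,1]^E$ as a fractional orientation of the demand edges. The quantity $\ip{\sigma}{y_T}$ is at most $D(T)$, and it is linear in $\one_T$. This makes the following step possible. It is the parametric flow computation behind~\cite{AL}.

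\begin{lemma}\label{lem:cut}
Given a rational $\sigma\in[-1,1]^E$, one can find in polynomial time a set $T$ such that $\Phi_T\le C(S)/\ip{\sigma}{y_S}$ for every $S$ with $\ip{\sigma}{y_S}>0$, provided that such an $S$ exists.
\end{lemma}

\begin{proof}
Write $\ip{\sigma}{y_T}=b(T)=\sum_{u\in T}b_u$. Given $\phi\ge0$, add a source and a sink to the cost graph. Join $u$ with capacity $\phi|b_u|$ to the source if $b_u>0$, and to the sink otherwise. The cut with $T$ on the source side has capacity $C(T)-\phi b(T)$ plus a constant. So one minimum cut computation finds a set with $b(T)>0$ and $C(T)/b(T)<\phi$, if there is one. These ratios have polynomial bit length, so binary search finds a set $T$ with the least ratio. Finally, $D(T)\ge b(T)$.
\end{proof}

Our aim is therefore a short list of orientations such that every $y\in\Lambda$ has $\ip{\sigma}{y}\ge\|Py\|^2$ for some $\sigma$ on the list. A net point $z\approx Py$ carries an error $\|z-Py\|^2$. The next section shows that clipping gains $h(z)^2$, which pays for this error unless $z$ is close to $\Lambda$. Section~\ref{sec:net} shows that very little of $U$ is close to $\Lambda$.

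\subsection{Orientations from Net Points}

\begin{lemma}\label{lem:clip}
For all $z\in\cH$ and $y\in\Lambda$,
\[
\ip{\psi(z)}{y}\ge\|y\|^2-\|y-z\|^2+h(z)^2 .
\]
\end{lemma}

\begin{proof}
In each coordinate,
\[
z_e^2-\dist(z_e,\{-1,0,1\})^2=\max_{j\in\{-1,0,1\}}(2jz_e-j^2)=\max\{0,2|z_e|-1\}=|2z_e-\psi(z)_e| .
\]
The last expression is at least $(2z_e-\psi(z)_e)y_e$. Multiply by $D_e$ and sum. This gives $\|z\|^2-h(z)^2\ge2\ip{z}{y}-\ip{\psi(z)}{y}$, which is the claim.
\end{proof}

The variants in Step 3 absorb a small additive error. This lets us stop refining at a fixed scale.

\begin{lemma}\label{lem:fix}
For $\sigma\in[-1,1]^E$ and $y\in\Lambda$, some variant $\sigma'$ of $\sigma$ has $\ip{\sigma'}{y}\ge\min\{\|y\|^2,\ip{\sigma}{y}+1\}$.
\end{lemma}

\begin{proof}
If $\sigma_ey_e>0$ whenever $y_e\ne0$, then $\ip{\sgn(\sigma)}{y}=\|y\|^2$. Otherwise choose $e$ with $y_e\ne0$ and $\sigma_ey_e\le0$. Overwriting $\sigma_e$ by $y_e$ gains at least $D_e\ge1$.
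\end{proof}

\subsection{The Size of the Net}\label{sec:net}

The following bound does not depend on the number of demand edges or on their weights.

\begin{lemma}\label{lem:vol}
For every $\Delta>0$,
\[
\vol\{\xi\in\R^r:\ h(G\xi)\le\Delta\}\le\big(3\sqrt{2\pi e}\;\Delta/\sqrt r\big)^r\le\big(12.4\,\Delta/\sqrt r\big)^r .
\]
\end{lemma}

\begin{proof}
Define $a_j\in\R^r$, for $j\in E$, by $a_j^T\xi=\sqrt{D_j}\,(G\xi)_j$. Since $G$ is an isometry, $\sum_ja_ja_j^T=I$. Edges with $a_j=0$ contribute nothing to $h(G\xi)$, and we discard them. For the others put $c_j=|a_j|^2$, $u_j=a_j/|a_j|$ and $F_j=\{0,\pm\sqrt{D_j/c_j}\}$. Then $\sum_jc_j=r$, and
\[
h(G\xi)^2=\sum_jc_j\dist(u_j^T\xi,F_j)^2 .
\]
For $\kappa>0$ let $f_j(x)=\exp(-\kappa\dist(x,F_j)^2)$. It is at most a sum of three Gaussians, so $\int f_j\le3\sqrt{\pi/\kappa}$. By \eqref{eq:bl},
\[
\int_{\R^r}\exp\big(-\kappa\,h(G\xi)^2\big)\,d\xi\le\big(3\sqrt{\pi/\kappa}\big)^r .
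\]
The volume in question is at most $\exp(\kappa\Delta^2)$ times this integral. Take $\kappa=r/(2\Delta^2)$.
\end{proof}

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:main} creates $25^r\cdot O(\log(2rW))$ cubes.
\end{lemma}

\begin{proof}
Suppose a cube $Q$ of side $a$ is split. Every $\xi\in Q$ satisfies $h(G\xi)\le h(Gc_Q)+\rho_Q<2\rho_Q=a\sqrt r$. By Lemma~\ref{lem:vol}, the split cubes of side $a$ have total volume at most $(12.4\,a)^r$. Their interiors are disjoint, so there are at most $12.4^r$ of them. Each has $2^r$ children. A split cube has $1/\sqrt r<a\le2A$, so only $O(\log(2rW))$ side lengths occur.
\end{proof}

\begin{theorem}\label{thm:subspace}
Algorithm~\ref{alg:main} runs in time $25^r\poly(n)$. Its output satisfies
\[
\Phi_T\le\frac{C(S)}{\|Py_S\|^2}\qquad\text{for every $S\subset V$ with }Py_S\neq0 .
\]
\end{theorem}

\begin{proof}
The running time follows from Lemmas~\ref{lem:cut} and~\ref{lem:size}. Fix $S$, put $y=y_S$, and write $Py=G\xi$. Since $|\xi|\le\sqrt W$, the point $\xi$ lies in some leaf $Q$. Put $z=Gc_Q$. As $z\in U$ and $Q$ was not split,
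\[
\|y\|^2-\|y-z\|^2=\|Py\|^2-|\xi-c_Q|^2\ge\|Py\|^2-\rho_Q^2\ge\|Py\|^2-h(z)^2-\tfrac14 .
\]
Lemma~\ref{lem:clip} gives $\ip{\psi(z)}{y}\ge\|Py\|^2-\frac14$. By Lemma~\ref{lem:fix}, some variant $\sigma'$ has $\ip{\sigma'}{y}\ge\|Py\|^2$. Now apply Lemma~\ref{lem:cut}.
\end{proof}

\begin{remark}\label{rem:prec}
Finite precision causes no loss in the ratio. In Steps 2 and 3, replace $Gc_Q$ by a rational vector $\tilde z$ within distance $\eta=1/(250\sqrt{rW})$ of it. Points of a split cube then satisfy $h(G\xi)\le2\rho_Q+\eta\le1.004\,a\sqrt r$. So at most $12.5^r$ cubes of each size are split, and Lemma~\ref{lem:size} still holds. In the last proof, $\|y-z\|\le\sqrt W+\rho_Q\le3\sqrt{rW}$, and hence $\|y-\tilde z\|^2\le\|y-z\|^2+\frac14$. Lemma~\ref{lem:clip} applied to $\tilde z$ gives $\ip{\psi(\tilde z)}{y}\ge\|Py\|^2-\frac12$. This is still enough for Lemma~\ref{lem:fix}.
\end{remark}

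\subsection{Choosing the Subspace}\label{sec:choose}

From now on $G\xi=\sum_{i\le r}\xi_ig_i$. The $g_i$ are eigenvectors of the rational self-adjoint operator $\nabla L_C^\dagger\nabla^*$ on $\cH$, with eigenvalues $1/\lambda_i$. Standard algorithms therefore compute such a family in polynomial time to the accuracy needed in Remark~\ref{rem:prec}.

\begin{lemma}\label{lem:spec}
If $S$ is an optimal cut and $\lambda_{r+1}>\Phi^*$, then
\[
\|Py_S\|^2\ge\frac{\lambda_{r+1}-\Phi^*}{\lambda_{r+1}-\lambda_1}\,D(S).
\]
\end{lemma}

\begin{proof}
If $r=d$, then $Py_S=y_S$. Otherwise \eqref{eq:expand} gives
\[
\Phi^*D(S)=C(S)\ge\lambda_1\|Py_S\|^2+\lambda_{r+1}\big(D(S)-\|Py_S\|^2\big).
\]
Rearrange, using $\lambda_1\le\Phi^*<\lambda_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:subspace} to an optimal cut $S$, and use Lemma~\ref{lem:spec}.
\end{proof}

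The two regimes singled out in~\cite{GS} now have the same running time, independent of $\delta$.

\begin{corollary}
In time $25^r\poly(n)$ one can find a set $T$ such that, for all $\delta\in(0,1)$:
\begin{itemize}
\item if $\Phi^*\le\frac{\delta}{1+\delta}\lambda_{r+1}$, then $\Phi_T\le(1+\delta)\Phi^*$;
\item if $\Phi^*\le(1-\delta)\lambda_{r+1}$, then $\Phi_T\le\Phi^*/\delta$.
\end{itemize}
\end{corollary}

\section{Trading Approximation for Running Time}

With probability $2^{-O(k)}$, a random direction in $\R^r$ has correlation $\Omega(\sqrt{k/r})$ with a given one. This fact underlies the approximation of radii of convex bodies~\cite{BGKKLS}. To use it here, we must turn a Gaussian vector into an orientation with bounded entries, losing only a constant factor.

\begin{theorem}\label{thm:trade}
Let $1\le k\le r$ and $\lambda_{r+1}>\Phi^*$. In randomized time $2^{O(k)}\poly(n)$ one can find, with high probability, a set $T$ with
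\[
\Phi_T\le O\big(\sqrt{r/k}\big)\cdot\Phi^*\cdot\frac{\lambda_{r+1}-\lambda_1}{\lambda_{r+1}-\Phi^*}.
\]
\end{theorem}

\begin{proof}
Let $S$ be optimal, and put $y=y_S$, $w=\|Py\|^2$ and $\Theta=w\sqrt{k/r}/60$. By Lemmas~\ref{lem:cut} and~\ref{lem:spec}, it suffices to list $2^{O(k)}\poly(n)$ orientations, one of which has $\ip{\sigma}{y}\ge\Theta$.

First list the $2m$ signed coordinate vectors. One of them has $\ip{\sigma}{y}\ge\|y\|^2/m$. So we may assume $w\ge\|y\|^2/m\ge1/m$. As $w\le W$, we can try all relevant powers of two and assume that we know some $\tau\in[8r/w,16r/w]$.

Put $\ell_j=\sum_{i\le r}(g_i)_j^2$ for $j\in E$, so that $\sum_jD_j\ell_j=r$. Choose any set $L$ with $\{j:\ell_j\le\tau/2\}\subseteq L\subseteq\{j:\ell_j\le\tau\}$. The edges outside $L$ have total demand at most $2r/\tau\le w/4$. Let $y'$ agree with $y$ on $L$ and vanish elsewhere. Then $\|Py'\|\ge\sqrt w-\|y-y'\|\ge\sqrt w/2$. For $\gamma\in\R^r$ define $\sigma(\gamma)\in[-1,1]^E$ by
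\[
\sigma(\gamma)_j=\exp\Big(-\frac{1-\ell_j/\tau}{2}\Big)\sin\frac{(G\gamma)_j}{\sqrt\tau}\quad(j\in L),\qquad \sigma(\gamma)_j=0\quad(j\notin L).
\]
The algorithm samples $\gamma\sim N(0,I)$. Let $\mathcal E$ be the event $\ip{\sigma(\gamma)}{y}\ge\Theta$.

To bound its probability, consider the shifted law $N(\sqrt k\,u,I)$, where $Gu=Py'/\|Py'\|$. Write $\Ex'$ and $\Pr'$ for this law, and put $b=\sqrt{k/\tau}\,Gu$. Under the shifted law, $(G\gamma)_j/\sqrt\tau$ is Gaussian with mean $b_j$ and variance $\ell_j/\tau$. Hence $\Ex'\sigma(\gamma)_j=e^{-1/2}\sin b_j$ for $j\in L$. Using $|\sin x-x|\le x^2/2$ and $\sqrt{k/\tau}\le\sqrt w/2$, we get
\begin{align*}
\Ex'\ip{\sigma(\gamma)}{y}&\ge e^{-1/2}\Big(\ip{b}{y'}-\tfrac12\|b\|^2\Big)
=e^{-1/2}\sqrt{k/\tau}\,\Big(\|Py'\|-\tfrac12\sqrt{k/\tau}\Big)\\
&\ge e^{-1/2}\sqrt{k/\tau}\cdot\frac{\sqrt w}4\ \ge\ \frac{e^{-1/2}}{16}\,w\sqrt{k/r}\ \ge\ 2\Theta .
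\end{align*}
We always have $\ip{\sigma(\gamma)}{y}\le\|y\|^2\le mw$. Therefore $\Pr'[\mathcal E]\ge\Theta/(mw)\ge1/(60m\sqrt r)$. The density of the shifted law with respect to $N(0,I)$ has second moment $e^k$. By Cauchy--Schwarz,
\[
\Pr[\mathcal E]\ge e^{-k}\,{\Pr}'[\mathcal E]^2\ge\frac{e^{-k}}{3600\,m^2r}.
\]
So $e^k\poly(n)$ samples suffice. Since $\Theta\ge1/(60m\sqrt r)$, computing with polynomially many bits affects only the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $r\le\lceil\ln n\rceil$, use Theorem~\ref{thm:main}. Otherwise, Theorem~\ref{thm:trade} with $k=\lceil\ln n\rceil$ gives the factor $O(\sqrt{r/\log n}\,/\delta)$ in polynomial time. Also run the $O(\sqrt{\log n})$-approximation of~\cite{CNR}, and keep the better cut. The smaller of the two factors is at most their geometric mean, which is $O(r^{1/4}/\sqrt\delta)$.
\end{proof}

\section{Optimality of the Guarantee}

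\subsection{Unique Games and Biased Cubes}

A unique game consists of a finite set $N$, an alphabet $[R]$, and a distribution on constraints $(a,b,\pi)$. Here $a\ne b$ lie in $N$, and $\pi$ permutes $[R]$. A labeling $\ell:N\to[R]$ satisfies the constraint if $\pi(\ell(a))=\ell(b)$. The \emph{value} of the game is the largest probability of satisfying a random constraint. The Unique Games Conjecture~\cite{Khot} states that for every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$. We may assume that $(a,b,\pi)$ and $(b,a,\pi^{-1})$ are equally likely. Then $a$ and $b$ have the same marginal $\mu$.

We need some standard facts on the $p$-biased measure on $\{0,1\}^R$; see~\cite[Chapters 8--10]{OD}. For $f:\{0,1\}^R\to\R$, let $\partial_if(z)=f(z^{i\to1})-f(z^{i\to0})$, and put
\[
\Inf_{p,i}(f)=\Ex_p(\partial_if)^2,\qquad I_p(f)=\sum_i\Inf_{p,i}(f),\qquad v_p(f)=\frac{\Var_p(f)}{p(1-p)} .
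\]
Let $\omega_f(S)=\hat f(S)^2/(p(1-p))$, where $\hat f$ is the $p$-biased Fourier transform. Then $v_p(f)=\sum_{S\ne\emptyset}\omega_f(S)$ and $\Inf_{p,i}(f)=\sum_{S\ni i}\omega_f(S)$. In particular,
\begin{equation}\label{eq:poincare}
v_p(f)\le I_p(f).
\end{equation}
For a dictator $f(z)=z_i$, both sides equal $1$. The Margulis--Russo formula is $\frac d{dp}\Ex_pf=\sum_i\Ex_p\partial_if$. For $\{0,1\}$-valued $f$ it gives
\begin{equation}\label{eq:russo}
\int_0^1I_p(f)\,dp\ge|f(\one)-f(\zero)| .
\end{equation}
The next lemma is the core of Friedgut's junta theorem~\cite{Fri}.

\begin{lemma}\label{lem:junta}
For $\nu>0$ and $p_0\in(0,\frac12)$ there is a $\tau\in(0,1)$, independent of $R$, with the following property. If $p\in[p_0,1-p_0]$, $f$ is $\{0,1\}$-valued and $J=\{i:\Inf_{p,i}(f)\ge\tau\}$, then $\sum_{S\not\subseteq J}\omega_f(S)\le\nu I_p(f)$.
\end{lemma}

\begin{proof}
Let $k=\lceil2/\nu\rceil$. The sets with $|S|>k$ contribute at most $\frac\nu2I_p(f)$. By hypercontractivity there is a constant $\Gamma=\Gamma(k,p_0)$ with $\|g^{\le k}\|_2^2\le\Gamma\|g\|_{4/3}^2$ for all $g$, where $g^{\le k}$ is the part of degree at most $k$. Apply this to $\partial_if$, which takes values in $\{-1,0,1\}$. For $i\notin J$ we get
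\[
\sum_{S\ni i,\ |S|\le k}\omega_f(S)\le\Gamma\,\Inf_{p,i}(f)^{3/2}\le\Gamma\sqrt\tau\,\Inf_{p,i}(f).
\]
Sum over $i\notin J$, and choose $\tau$ with $\Gamma\sqrt\tau\le\nu/2$.
\end{proof}

\subsection{The Approximation Ratio}

We now prove Theorem~\ref{thm:hard}. The classes $\cG_r(\alpha,\beta)$ grow as $r$ increases and as $\beta$ decreases, and $(\beta-\alpha)/(\beta-1)\to\infty$ as $\beta\downarrow1$. So it suffices to treat $r=1$ and $\beta>1$.

\paragraph{Parameters.}
Suppose a polynomial time algorithm $\mathcal A$ achieves a factor $\rho<(\beta_0-\alpha_0)/(\beta_0-1)$ on $\cG_1(\alpha_0,\beta_0)$. By continuity there are rationals $0\le\alpha<1<\beta$ and $\zeta\in(0,1)$ such that
\begin{equation}\label{eq:param}
\alpha\ge(1+\zeta)\alpha_0,\qquad\beta\ge(1+\zeta)\beta_0,\qquad(1+\zeta)\rho\le\frac{1-\zeta}{1-q},\qquad\text{where }q=\frac{1-\alpha}{\beta-\alpha}.
\end{equation}
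Note that $0<q<1$ and $\alpha(1-q)+\beta q=1$. Put
\[
c=\frac{(1-q)\zeta}2,\qquad p_0=\frac\zeta8,\qquad\nu=\frac c6,\qquad M=\frac8{cp_0},\qquad\gamma=\frac{\zeta}{12M}.
\]
Take a rational $\tau$ from Lemma~\ref{lem:junta}. Put $c_1=cp_0\tau/2$ and $c_2=c_1^3/32$, and fix $0<\eta<c_2\gamma$. We will use $\mathcal A$ to decide unique games with this $\eta$. The alphabet size $R$ is then a constant.

\paragraph{The Instances.}
For each $B\subset N$ with $\mu(B)\le\gamma$ we build an instance. Its vertices are two terminals $s,t$ and the pairs $(a,z)$ with $a\in N\setminus B$ and $z\in\{0,1\}^R\setminus\{\zero,\one\}$. A real vector $x$ on these vertices defines a function $f_a$ on $\{0,1\}^R$ for each $a\in N$:
\begin{itemize}
\item if $a\notin B$, then $f_a(\one)=x_s$, $f_a(\zero)=x_t$, and $f_a(z)=x_{(a,z)}$ otherwise;
\item if $a\in B$, then $f_a$ is the constant $x_t$.
\end{itemize}
Define $z^\pi$ by $z^\pi_{\pi(i)}=z_i$, and put $\fK_p=\Ex_{(a,b,\pi)}\Ex_p\big(f_a(z)-f_b(z^\pi)\big)^2$. Consider the quadratic forms
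\[
\fT=(x_s-x_t)^2,\quad\ \fI=\Ex_{a\sim\mu}\int_0^1I_p(f_a)\,dp,\quad\ \fV=\Ex_{a\sim\mu}\int_{p_0}^{1-p_0}v_p(f_a)\,dp,\quad\ \fK=\int_0^1\fK_p\,dp .
\]
Each is a nonnegative combination of terms $(x_u-x_v)^2$, and so is the Laplacian form of a graph. The weights are integrals of polynomials in $p$, hence rational. The cost and demand graphs are given by
\[
x^TL_Cx=\alpha(1-q)\,\fT+\beta q\,\fI+M\fK,\qquad x^TL_Dx=(1-q)\,\fT+q\,\fV .
\]

\begin{claim}\label{clm:eig}
The instance has $\lambda_1\ge\alpha$ and $\lambda_2\ge\beta$.
\end{claim}

\begin{proof}
By \eqref{eq:poincare}, $\fV\le\fI$ for all real $x$. So $L_C\succeq\alpha L_D$, and $x^TL_Cx\ge\beta\,x^TL_Dx$ on the hyperplane $x_s=x_t$.
\end{proof}

\begin{claim}\label{clm:yes}
If the game has value at least $1-\eta$, then $\Phi^*\le1+\zeta$.
\end{claim}

\begin{proof}
Take an optimal labeling $\ell$, and the cut with $f_a(z)=z_{\ell(a)}$ for all $a\notin B$. Then $\fT=1$, $\fI\le1$, $\fV\ge1-\gamma-2p_0$ and $\fK\le\eta+2\gamma\le3\gamma$. The sparsity of this cut is at most $(1+\zeta/4)/(1-\gamma-\zeta/4)$. This is at most $1+\zeta$, since $\gamma\le\zeta/96$.
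\end{proof}

\begin{claim}\label{clm:decode}
From a cut of sparsity at most $(1-\zeta)/(1-q)$, one can compute in polynomial time a nonempty set $A\subseteq N\setminus B$ and a labeling of $A$ with the following property. The satisfied constraints with both ends in $A$ have probability at least $c_2\,\mu(A)$.
\end{claim}

\begin{proof}
Let $x$ be the indicator of the cut, and let $\mathcal C$ be its cost. By \eqref{eq:russo}, $\fI\ge(1-\gamma)\fT$. Hence $\mathcal C\ge(1-\gamma)\fT$. Since $\gamma\le\zeta/2$, the bound on the sparsity gives
\[
\mathcal C\le(1-\zeta)\fT+\frac q{1-q}\fV\le\Big(1-\frac\zeta2\Big)\mathcal C+\frac q{1-q}\fV .
\]
Thus $\fV\ge c\,\mathcal C/q\ge c(\fI+M\fK)$. Moreover $\fV>0$: the cut separates some demand, and $\fT>0$ would force $\mathcal C>0$. So some $p\in[p_0,1-p_0]$ satisfies
\begin{equation}\label{eq:goodp}
\Ex_a v_p(f_a)\ge c\big(\Ex_aI_p(f_a)+M\fK_p\big),\qquad \Ex_av_p(f_a)>0 .
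\end{equation}

Fix this $p$. Let $J_a=\{i:\Inf_{p,i}(f_a)\ge\tau\}$ and $A=\{a:J_a\ne\emptyset\}$. The set $A$ avoids $B$, because $f_a$ is constant for $a\in B$. Call a constraint \emph{matched} if $\pi(J_a)\cap J_b\ne\emptyset$.

For an unmatched constraint, every nonempty $S\subseteq J_a$ has $\pi(S)\not\subseteq J_b$. Also $\hat f_a(S)^2\le2\hat f_b(\pi(S))^2+2(\hat f_a(S)-\hat f_b(\pi(S)))^2$. Lemma~\ref{lem:junta} and Parseval's identity therefore give
\[
v_p(f_a)\le\nu I_p(f_a)+2\nu I_p(f_b)+\frac2{p(1-p)}\,\Ex_p\big(f_a(z)-f_b(z^\pi)\big)^2 .
\]
Since $p(1-p)\ge p_0/2$, the unmatched constraints contribute to $\Ex_av_p(f_a)$ at most
\[
3\nu\,\Ex_aI_p(f_a)+\frac4{p_0}\fK_p=\frac c2\big(\Ex_aI_p(f_a)+M\fK_p\big)\le\frac12\Ex_av_p(f_a).
\]
Let $\kappa$ be the probability that a constraint is matched. As $v_p(f_a)\le1/p_0$ always, \eqref{eq:goodp} yields
\[
\kappa\ge\frac{p_0}2\Ex_av_p(f_a)\ge\frac{cp_0}2\Ex_aI_p(f_a)\ge c_1\Ex_a|J_a|\ge c_1\mu(A).
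\]
In particular $\kappa>0$, so $A$ is nonempty. By Markov's inequality, $|J_a|>4/c_1$ has probability at most $\kappa/4$. Thus, with probability at least $\kappa/2$, a constraint is matched and both of its lists have size at most $4/c_1$. Give each $a\in A$ an independent uniform label from $J_a$. The expected probability of the satisfied constraints is at least $(\kappa/2)(c_1/4)^2\ge c_2\mu(A)$. The method of conditional expectations finds such a labeling.

We need not know $p$. The lists depend on $p$ only through the set of pairs $(f,i)$ with $f:\{0,1\}^R\to\{0,1\}$ and $\Inf_{p,i}(f)\ge\tau$. Since $R$ is constant, there are constantly many such sets, and we try them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a unique game, start with $B=\emptyset$. While $\mu(B)\le\gamma$, run $\mathcal A$ on the instance for $B$, stopping it at its time bound. Reject unless it returns a cut of sparsity at most $(1-\zeta)/(1-q)$. Otherwise apply Claim~\ref{clm:decode}, record the labels on $A$, and add $A$ to $B$. Accept when $\mu(B)>\gamma$. There are at most $|N|$ rounds.

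Suppose the game has value at least $1-\eta$. By Claims~\ref{clm:eig} and~\ref{clm:yes} and by \eqref{eq:param}, each instance lies in $\cG_1(\alpha_0,\beta_0)$. So $\mathcal A$ returns a cut of sparsity at most $(1+\zeta)\rho\le(1-\zeta)/(1-q)$ in every round, and we accept.

Conversely, suppose we accept. The sets $A$ from different rounds are disjoint, so the recorded labels show that the value is at least $c_2\gamma>\eta$. We have thus solved an NP-hard problem in polynomial time.
\end{proof}

\subsection{The Running Time}

The last statement concerns the guarantee of Theorem~\ref{thm:main} over all instances, rather than on one fixed class $\cG_r(\alpha,\beta)$.

\begin{proposition}\label{prop:eth}
Under the Exponential Time Hypothesis, no algorithm achieves the guarantee of Theorem~\ref{thm:main} in time $2^{o(r)}\poly(n)$.
\end{proposition}

\begin{proof}
Under the hypothesis, maximum cut on graphs with $n_0$ vertices has no $2^{o(n_0)}$ time algorithm; this is a standard consequence of~\cite{IPZ}. Given such a graph with $m_0\ge1$ edges, add terminals $s$ and $t$. Join both terminals to every original vertex with unit cost. Put unit demand on each original edge, and demand $n_0m_0$ on $\{s,t\}$.

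A cut that separates $s$ from $t$ and cuts $j$ original edges has sparsity $n_0/(n_0m_0+j)\le1/m_0$. Every other cut with positive demand has sparsity at least $2/m_0$. So a sparsest cut yields a maximum cut. For $r=\rank L_D\le n_0$ we have $\lambda_{r+1}=\infty$, and the guarantee requires a sparsest cut.
\end{proof}

\end{document}
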